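\documentclass[twocolumn,amsmath,nofootinbib,amssymb]{revtex4}
\usepackage{bm}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Can a single vector field generate an isotropic curvature perturbation\\ from generic initial conditions?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the known models with a single vector curvaton, the perturbation generated by the vector field has statistical anisotropy of order unity, unless the zero mode is given special initial conditions. I show that this is avoided by a heavy, ghost-free vector field of constant mass $M\gg H$, whose Lagrangian is weakly modulated during inflation at a frequency close to $2M$. Parametric resonance compensates for the expansion and produces a nearly scale invariant spectrum, which can be red. It also locks the zero mode and all three polarisations to a common phase. As a result, the anisotropy parameter $g_*$ is independent of the initial zero mode and is at most of order $(H/M)^2\ln(M/H)$. For one modulation profile the scale-averaged anisotropy is obtained in closed form, and approaches $(4-n_s)H^2/2M^2$. If the field dominates before it decays, then $f_{\rm NL}=-5/4$. A modulation of 15\% with $M=20H$ satisfies the observational bounds. A realisation with a rolling inflaton is outlined.
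\end{abstract}

\maketitle

\section{Introduction}

The curvature perturbation $\zeta$ is usually attributed to a light scalar field. Dimopoulos \cite{D06} proposed that a massive vector field could generate it instead, by acting as a curvaton \cite{curv}. He showed that an oscillating vector field can dominate the Universe without making the expansion anisotropic, and that its transverse spectrum is scale invariant if $m^2\approx-2H^2$ during inflation.

Two difficulties have emerged since. Firstly, with a negative mass-squared the longitudinal mode is a ghost at short wavelengths \cite{HCP}. Secondly, isotropic expansion does not guarantee isotropic statistics. In general \cite{ACW,DKLR}
\begin{equation}
{\cal P}_\zeta(\bm k)={\cal P}_\zeta^{\rm iso}(k)\left[1+g_*(\hat{\bm d}\cdot\hat{\bm k})^2\right],
\label{gdef}
\end{equation}
where $\hat{\bm d}$ is a preferred direction. A vector field with $m^2=-2H^2$ which is the only source of $\zeta$ gives $g_*=1$ \cite{DKLR}. The Planck data require $|g_*|\lesssim0.03$--$0.04$ at 95\% confidence \cite{gobs}.

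The best existing remedy that I know of is due to Dimopoulos, Kar\v{c}iauskas and Wagstaff \cite{DKW}. They take a kinetic function $f\propto a^{-4}$ and a mass parameter $m\propto a$. There is no ghost, and the time-averaged spectra of the three polarisations coincide once the field is heavy. However, $f$ must change by about a hundred orders of magnitude. More importantly, $\zeta$ is isotropic only if the zero mode starts with equal kinetic and potential energies. Namba \cite{Namba} verified that this assumption is necessary, and found that inflaton fluctuations restrict the model further. Statistical anisotropy is also a main constraint on related models of vector dark matter \cite{VDM}.

In this work I show that a single vector field can generate the whole of $\zeta$, with acceptably small anisotropy, without any such condition on the zero mode. The field is heavy and minimally coupled to gravity, its mass is real and constant, and its kinetic function stays close to unity. Parametric resonance sustains it against dilution. The modes are amplified only once they are non-relativistic, when their dynamics is almost independent of spin. Moreover, the resonance has only one growing solution, so the zero mode and the perturbations end up oscillating in phase.

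Several ingredients are known. The resonance at twice the vector mass was used to produce dark matter after inflation in Refs.~\cite{ALW,CW}; the latter also considers a common coupling to the kinetic and mass terms. Reference~\cite{JTZ} showed that the analogous resonance changes the late-time scaling of a heavy scalar during inflation. A heavy scalar curvaton with a steep, monotonic kinetic function appears in Ref.~\cite{PST}, and an effective theory of long-lived spinning fields in Ref.~\cite{BCKS}. The separate conservation of spin by non-relativistic fields is discussed in Ref.~\cite{JA}. What is new here is the resonant vector curvaton, and the demonstration that its anisotropy is of second order in $H/M$ for generic initial conditions.

Sections~\ref{eom}--\ref{evol} treat a test field with a prescribed modulation and constant $H$ during inflation, which is the setting of Refs.~\cite{D06,DKW}. Section~\ref{model} gives order-of-magnitude estimates for a dynamical modulation. I set $c=\hbar=1$, denote the reduced Planck mass by $m_P$ and use the metric $ds^2=dt^2-a^2d\bm x^2$.

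\section{The equations of motion}\label{eom}

Consider the Lagrangian density
\begin{equation}
{\cal L}=f\left(-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12M^2A_\mu A^\mu\right),
\label{L}
\end{equation}
with constant $M>0$. During inflation $a=e^{Ht}$, and $f$ has period $T=2\pi/\Omega$:
\begin{equation}
f=1+\varepsilon\sin\Omega t+O(\varepsilon^2)\,.
\label{f}
\end{equation}
The remainder is arbitrary, provided its first two derivatives with respect to $\Omega t$ are also $O(\varepsilon^2)$. We define
\begin{equation}
h\equiv\frac HM\,,\qquad\sigma\equiv\frac{\varepsilon\Omega}4\,,\qquad\Delta\equiv M-\frac\Omega2\,.
\end{equation}
We take $h$ small, with $\sigma/H$ and $\Delta/H$ in a fixed compact part of the resonance band $\sigma>|\Delta|$. Thus $\varepsilon=O(h)$.

In momentum space, the Lagrangian of a mode is
\begin{eqnarray}
L&=&\frac{af}2\Big[|\dot{\bm A}_\perp|^2-\omega^2|\bm A_\perp|^2+|\dot A_\parallel-ikA_t|^2\nonumber\\
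&&\qquad+\,a^2M^2|A_t|^2-M^2|A_\parallel|^2\Big],
\end{eqnarray}
where $\omega^2\equiv M^2+(k/a)^2$. Eliminating the auxiliary component $A_t=-ik\dot A_\parallel/(a\omega)^2$, we find for each polarisation
\begin{equation}
L=\frac I2\left(|\dot A|^2-\omega^2|A|^2\right),
\end{equation}
with $I_\perp=af$ and $I_\parallel=afM^2/\omega^2$. Since $I$ and $\omega^2$ are positive for every $k$, there is no ghost, tachyon or gradient instability.

The variable $\psi\equiv\sqrt{I\omega/2}\,(A+i\dot A/\omega)$ has the commutator of an annihilation operator. Writing $\psi_{\bm k}=\alpha\,\hat a_{\bm k}+\beta^*\hat a^\dagger_{-\bm k}$, the equation of motion becomes
\begin{equation}
\dot\alpha=-i\omega\alpha+G\beta\,,\qquad\dot\beta=i\omega\beta+G\alpha\,,
\label{ab}
\end{equation}
where $|\alpha|^2-|\beta|^2=1$ and $G=\frac12\partial_t\ln(I\omega)$. Explicitly,
\begin{equation}
G=\gamma+\xi D\,,\qquad D\equiv\frac{\dot\omega}{2\omega}=-\frac H2\left(1-\frac{M^2}{\omega^2}\right),
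\label{G}
\end{equation}
with $\xi=+1$ for the transverse modes and $\xi=-1$ for the longitudinal one. The common part is
\begin{equation}
\gamma\equiv\frac H2+\frac{\dot f}{2f}=\frac H2+2\sigma\cos\Omega t+\gamma_2(t)\,,
\label{gamma}
\end{equation}
where Eq.~(\ref{f}) gives $\gamma_2=O(hH)$ and $\dot\gamma_2=O(H^2)$.

These equations are exact. The polarisations have the same frequency and the same driving term, and differ only in the sign of the slowly varying function $D$. To compare them we allow any $\xi\in[-1,1]$. The vacuum solution is defined by
\begin{equation}
\alpha e^{i\Phi/2}\to1\,,\quad\beta\to0\quad{\rm as}\quad t\to-\infty\,,
\label{vac}
\end{equation}
where $\Phi\equiv2\int^t\omega\,dt$.

We also need the kinetic energy $E\equiv\omega-M$. It obeys $\dot E=-HE(1+M/\omega)\le-HE$. Hence, for $j>0$,
\begin{equation}
\int_{-\infty}^t\frac{dt'}{E^j}\le\frac1{jHE^j}\,,\quad\int_t^\infty\!E\,dt'\le\frac EH\,,\quad|D|\le hE\,.
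\label{Eint}
\end{equation}
Below, $B$ stands for positive constants which do not depend on $h$, $k$ or $\xi$. The $O$ symbols are uniform in the same sense.

\section{Particle production}\label{prod}

\subsection{The zero mode}

In terms of $\tilde\alpha=e^{i\Omega t/2}\alpha$ and $\tilde\beta=e^{-i\Omega t/2}\beta$, Eq.~(\ref{ab}) reads
\begin{equation}
\begin{aligned}
\dot{\tilde\alpha}&=-i(\Delta+E)\tilde\alpha+Ge^{i\Omega t}\tilde\beta\,,\\
\dot{\tilde\beta}&=i(\Delta+E)\tilde\beta+Ge^{-i\Omega t}\tilde\alpha\,.
\end{aligned}
\label{rot}
\end{equation}
Consider a bounded number of Hubble times during which $E=O(H)$. All coefficients are then $O(H)$, while the integral of $Ge^{\pm i\Omega t}-\sigma$ over any subinterval is $O(h)$. One integration by parts and Gronwall's inequality show that the replacement
\begin{equation}
Ge^{\pm i\Omega t}\to\sigma
\label{avg}
\end{equation}
changes the propagator by $O(h)$. We call the result the averaged system.

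For $k=0$ we have $E=D=0$. The exact system is then periodic and independent of $\xi$, while the averaged one has a constant matrix with eigenvalues $\pm\sqrt{\sigma^2-\Delta^2}$. Compare their propagators over a whole number of periods lasting about one Hubble time. Since the eigenvalues are distinct, both they and the eigenvectors change by $O(h)$. Therefore, Eq.~(\ref{ab}) has two Floquet solutions $(\alpha,\beta)=(z_\pm,z_\pm^*)$, with
\begin{equation}
z_\pm(t+T)=-e^{\pm\nu HT}z_\pm(t)\,,
\label{floq}
\end{equation}
\begin{equation}
\nu=\frac{\sqrt{\sigma^2-\Delta^2}}H+O(h)\,.
\label{nu}
\end{equation}
We may normalise them so that $z_-^*z_+-z_-z_+^*=i$, with $|z_\pm|e^{\mp\nu Ht}$ bounded above and below uniformly in $h$.

The general homogeneous field is
\begin{equation}
\bar{\bm\psi}=\bar{\bm C}z_+(t)+\bar{\bm C}_-z_-(t)\,,
\label{zero}
\end{equation}
where the real vectors $\bar{\bm C}$ and $\bar{\bm C}_-$ contain the six initial data. Relative to the first term, the second decays as $a^{-2\nu}$. Thus, for any $\bar{\bm C}\neq0$, the field becomes linearly polarised, with its phase fixed by the modulation.

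\subsection{Early and late times}

Now take $k\neq0$. Let $t_L$ be the time when $E=LH$, where $L\ge2|\Delta|/H$ is a large constant.

We begin with $t\le t_L$. The quantity $\varrho\equiv e^{-i\Phi}\beta/\alpha$ satisfies
\begin{equation}
\varrho(t)=\int_{-\infty}^tG\left(e^{-i\Phi}-e^{i\Phi}\varrho^2\right)dt'.
\label{ricc}
\end{equation}
By Eqs.~(\ref{G}) and (\ref{gamma}), $Ge^{-i\Phi}$ is a sum of three oscillating terms. Their amplitudes are $O(H)$, with derivatives $O(H^2)$. Their frequencies, $2\omega$ and $2\omega\pm\Omega$, are monotonic and no smaller than $E$. Integrating each term by parts and using Eq.~(\ref{Eint}), we obtain
\begin{equation}
|\varrho|\le B\frac HE+BH\int_{-\infty}^t|\varrho|^2dt'.
\end{equation}
By the same estimates, if $L\ge4B^2$ then the right-hand side of Eq.~(\ref{ricc}) is a contraction on the set $|\varrho|\le2BH/E$, in the norm $\sup E|\varrho|$. Taking also $L\ge4B$, we conclude that the vacuum solution exists and obeys
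\begin{equation}
\left|\frac\beta\alpha\right|\le\frac{2BH}E\le\frac12\qquad(t\le t_L)\,.
\label{early}
\end{equation}
Hence production is weak until $k/a\sim\sqrt{MH}\ll M$. This bound includes the passage through all the higher resonance bands. From now on $L$ is fixed.

For $t\ge t_L$, the matrix in Eq.~(\ref{ab}) differs from its $k=0$ form by $O(E)$. By Eq.~(\ref{Eint}), this difference has a bounded integral. Variation of constants and Gronwall's inequality then show that no solution grows faster than $Be^{\nu H(t-t_L)}$ times its size at $t_L$. They also give
\begin{equation}
(\alpha,\beta)=c\,(z_+,z_+^*)+o(e^{\nu Ht})\,,
\label{late}
\end{equation}
for some constant $c=c(k,\xi)$.

Applying the same method from $t=+\infty$ gives a decaying solution $(z,z^*)$, with
\begin{equation}
z=z_-\left[1+O(E/H)\right].
\label{zd}
\end{equation}
The correction becomes small within a bounded number of Hubble times after $t_L$, during which the propagator and its inverse are bounded. So $|z|e^{\nu Ht}$ is bounded above and below for all $t\ge t_L$. Therefore, for these times,
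\begin{equation}
|z|(|\alpha|+|\beta|)\le B\,\big[|z|(|\alpha|+|\beta|)\big]_{t_L}\,.
\label{product}
\end{equation}
Finally, the Wronskian of the two solutions is conserved. Evaluating it at late times, we find
\begin{equation}
{\cal W}\equiv z^*\alpha-z\beta=ic\,.
\label{W}
\end{equation}
In particular $c\neq0$, because $|\alpha|>|\beta|$.

\subsection{The spectrum}

According to Eq.~(\ref{late}), $\psi_{\bm k}\to z_+(c\,\hat a_{\bm k}+c^*\hat a^\dagger_{-\bm k})$ for every polarisation. Together with Eq.~(\ref{zero}), this means that on large scales
\begin{equation}
\bm\psi(t,\bm x)=z_+(t)\,\bm C(\bm x)\,,\qquad\bm C=\bar{\bm C}+\delta\bm C\,.
\label{lock}
\end{equation}
Here $\delta\bm C$ is a real, time-independent Gaussian field, whose spectra are
\begin{equation}
{\cal P}_{\perp,\parallel}=\frac{k^3}{2\pi^2}|c_{\perp,\parallel}|^2.
\end{equation}
Thus, {\em the zero mode and all three polarisations oscillate with the same phase}.

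Equation~(\ref{ab}) is invariant under $t\to t+T$ combined with $k\to ke^{HT}$. The vacuum solution is invariant up to a phase. Hence Eq.~(\ref{floq}) gives $|c(ke^{HT})|=e^{-\nu HT}|c(k)|$. Each spectrum therefore equals $k^{n_s-1}$ times a periodic function of $\ln k$, with period $HT\approx\pi h$, where
\begin{equation}
n_s-1=3-2\nu\,.
\label{ns}
\end{equation}
This relation is exact. Scale invariance corresponds to $\nu=3/2$, which at the centre of the band needs only $\varepsilon\approx3H/M$. A slightly stronger modulation makes the spectrum red.

To find the amplitude, note that Eqs.~(\ref{early}) and (\ref{W}) imply
\begin{equation}
|c|=|z(t)|\left[1+O(H/E)\right]\qquad(t\le t_L)\,.
\label{cz}
\end{equation}
Equations~(\ref{zd}) and (\ref{cz}) also hold for the averaged system, by the same arguments. Choose $L'\ge L$. Between $E=L'H$ and $E=H/L'$ the exact and averaged propagators agree as $h\to0$, while the errors in Eqs.~(\ref{zd}) and (\ref{cz}) at the two ends are $O(1/L')$. Sending first $h\to0$ and then $L'\to\infty$ shows that the averaged system gives the limiting amplitude, uniformly in $k$.

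In this limit $E/H$ becomes $\tau\equiv k^2/(2MHa^2)$. The averaged system is then a bosonic version of the exponential two-level model \cite{Nikitin}. Eliminating $\tilde\beta$, with $\hat\Delta\equiv\Delta/H$, we have
\begin{equation}
\left[(2\tau\partial_\tau)^2+\tau^2+2(\hat\Delta-i)\tau-\nu^2\right]\tilde\alpha=0\,.
\end{equation}
The solution with $|\tilde\alpha|\to1$ and $\tilde\beta\to0$ at large $\tau$ is
\begin{equation}
\tilde\alpha=e^{-\pi\hat\Delta/4}(-i\tau)^{-1/2}\,W_{\frac{1+i\hat\Delta}2,\frac\nu2}(-i\tau)\,,
\end{equation}
where $W$ is the Whittaker function. At small argument $W_{l,m}(x)\simeq x^{1/2-m}\Gamma(2m)/\Gamma(\frac12+m-l)$ \cite{WW}. Hence $|\alpha|^2\to{\cal N}\tau^{-\nu}$ at late times, with
\begin{equation}
{\cal N}=\frac{e^{-\pi\hat\Delta/2}\,\Gamma(\nu)^2}{\big|\Gamma\big(\frac12(\nu-i\hat\Delta)\big)\big|^2}\,.
\label{N}
\end{equation}
For $\nu=3/2$ and $\Delta=0$ this gives ${\cal N}\approx0.52$. If $t_k$ is the time when $(k/a)^2=2MH$, we have shown that
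\begin{equation}
|c\,z_+(t_k)|^2\to{\cal N}\qquad{\rm as}\quad h\to0\,.
\label{amp}
\end{equation}
In particular, the periodic ripple on the spectrum vanishes in this limit.\footnote{A second harmonic of order $\varepsilon^2$ in $\ln f$ drives a weak resonance at $\omega=\Omega$. A stationary phase estimate gives a ripple of order $h^{3/2}$. This harmonic is absent for $f=\exp(\varepsilon\sin\Omega t)$, and is of higher order for the profile of Sec.~\ref{exact}.}

\subsection{The longitudinal and transverse components}

Equation~(\ref{amp}) does not involve $\xi$, so the polarisations agree as $h\to0$. The averaging error might suggest that they differ at order $h$. We now show that the difference is much smaller.

Let primes denote the vacuum solution for another value $\xi'$. From Eq.~(\ref{ab}),
\begin{equation}
\partial_t(z^*\alpha'-z\beta')=(\xi'-\xi)D\,(z^*\beta'-z\alpha')\,.
\end{equation}
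The bracket on the left tends to $ic(\xi')$ at late times. By Eq.~(\ref{vac}), it tends to $ic(\xi)$ at early times. We integrate over $t$, divide by $\xi'-\xi$ and let $\xi'\to\xi$. The integral converges uniformly in $\xi'$: at late times $D$ decays, while at early times $\beta'$ decays and $z\alpha'$ oscillates as $e^{-i\Phi}$, so that it can be integrated by parts. The result is
\begin{equation}
\partial_\xi\ln|c|=\int_{-\infty}^\infty D\,p\,dt\,,
\label{dxi}
\end{equation}
where $p$ is the first of the three real functions
\begin{equation}
\begin{gathered}
p\equiv\re\frac{z^*\beta-z\alpha}{\cal W}\,,\qquad v\equiv\im\frac{z^*\beta+z\alpha}{\cal W}\,,\\
n\equiv\im\frac{2z\beta}{\cal W}\,.
\end{gathered}
\end{equation}
Differentiating with the help of Eq.~(\ref{ab}), we find
\begin{equation}
\dot p=-2\omega v\,,\qquad\dot v=2\omega p+2Gn\,.
\end{equation}
We insert $p=\dot v/2\omega-Gn/\omega$ and $v=-\dot p/2\omega$ into Eq.~(\ref{dxi}) and integrate by parts twice. This gives the exact formula
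\begin{equation}
\partial_\xi\ln|c|=-\!\int\! dt\left\{p\,\partial_t\!\left[\frac1{2\omega}\partial_t\!\left(\frac D{2\omega}\right)\right]+\frac{DG}\omega\,n\right\}.
\label{master}
\end{equation}
There are no boundary terms, because $1/\omega\to0$ in the past, $D\to0$ in the future, and $p$ and $v$ are bounded, as we now verify.

For $t\le t_L$, Eq.~(\ref{early}) gives $|{\cal W}|\ge\frac12|z\alpha|$. Hence $|p|,|v|\le3$ and $|n|\le4|\beta/\alpha|$. For $t\ge t_L$, Eq.~(\ref{product}) bounds all three functions. At all times, therefore,
\begin{equation}
|p|,|v|\le B\,,\qquad|n|\le B\min\{1,H/E\}\,.
\end{equation}
Since $\dot\omega=2\omega D$ and $\dot D=-2HDM^2/\omega^2$, the coefficient of $p$ in Eq.~(\ref{master}) is at most $BH^2|D|/\omega^2$. The coefficient of $n$ is at most $BH|D|/\omega$. Changing variable with $D\,dt=dE/2\omega$, we obtain
\begin{eqnarray}
\big|\partial_\xi\ln|c|\big|&\le&B\!\int_0^\infty\!\!dE\left[\frac{H^2}{(M+E)^3}+\frac{H\min\{1,\frac HE\}}{(M+E)^2}\right]\nonumber\\
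&\le&Bh^2\left[2+\ln(1/h)\right],
\end{eqnarray}
where the second term was split at $E=H$ and $E=M$. Integrating from $\xi=-1$ to $\xi=1$ yields
\begin{equation}
\frac{{\cal P}_\parallel(k)}{{\cal P}_\perp(k)}=1+O\!\left(\frac{H^2}{M^2}\ln\frac MH\right).
\label{ratio}
\end{equation}
Hence, {\em for every modulation of the form in Eq.~(\ref{f}), and uniformly in $k$, the longitudinal and transverse spectra differ only at second order in $H/M$, up to a logarithm}.

\section{An exactly solvable modulation}\label{exact}

The constant in Eq.~(\ref{ratio}) has not been evaluated. To obtain a definite number we now choose a profile for which the ratio can be found for any $H/M$.

Define $X\equiv(\alpha_\perp+\beta_\perp)/\sqrt{2\omega}$ and $Y\equiv-i(\alpha_\parallel-\beta_\parallel)/\sqrt{2\omega}$. From Eq.~(\ref{ab}),
\begin{equation}
\begin{aligned}
\ddot X+(\omega^2-\gamma^2-\dot\gamma)X&=0\,,\\
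\ddot Y+(\omega^2-\gamma^2+\dot\gamma)Y&=0\,.
\end{aligned}
\label{XY}
\end{equation}
Write $z_+=x+iy$. At late times $X\to\sqrt{2/M}\,c_\perp x$ and $Y\to\sqrt{2/M}\,c_\parallel y$, where
\begin{equation}
My=\dot x-\gamma x\,,\qquad Mx=-\dot y-\gamma y\,.
\label{xy}
\end{equation}
The potentials $\gamma^2\pm\dot\gamma$ are partners in the sense of supersymmetric quantum mechanics. The Lam\'e potential is known to have partners which are translates of itself \cite{Lame}, and we make use of this.

Let $\sn$, $\cn$ and $\dn$ have modulus $\kappa$, quarter period $K$ and nome $q$. We abbreviate the theta functions $\theta_j(\pi u/2K,q)$ as $\vartheta_j(u)$, and write $Z\equiv\vartheta_4'/\vartheta_4$. Choose $\mu>0$ and $u_0,u_1\in(0,K)$. With $u=\mu t$, we take
\begin{equation}
f=\left[\frac{\vartheta_4(u)}{\vartheta_4(u+u_0)}\right]^2,
\label{fell}
\end{equation}
\begin{equation}
\frac H{2\mu}=\frac{\vartheta_1'(u_0)}{\vartheta_1(u_0)}\,,\qquad\frac{M^2}{\mu^2}=\frac1{\sn^2u_0}-\kappa^2\sn^2u_1\,.
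\label{HM}
\end{equation}
This $f$ is smooth, positive and periodic, with $\Omega=\pi\mu/K$.

With $S\equiv\sn u\,\sn(u+u_0)$, the addition theorems \cite{WW} can be written as
\begin{gather}
Z(u)+Z(u_0)-Z(u+u_0)=\kappa^2S\sn u_0\,,\nonumber\\
\sn^2u+\sn^2(u+u_0)-\sn^2u_0\hspace{2.2cm}\nonumber\\
\hspace{1.5cm}=2S\cn u_0\dn u_0+\kappa^2S^2\sn^2u_0\,.
\end{gather}
The first, together with $\sn\propto\vartheta_1/\vartheta_4$, gives
\begin{equation}
\frac\gamma\mu=\frac{\cn u_0\dn u_0}{\sn u_0}+\kappa^2S\sn u_0\,.
\end{equation}
We square this using the second, and differentiate it using $Z'={\rm const}-\kappa^2\sn^2u$. With $t_0\equiv u_0/\mu$, we find
\begin{equation}
\begin{gathered}
\gamma^2-\dot\gamma=U(t)\,,\qquad\gamma^2+\dot\gamma=U(t+t_0)\,,\\
U\equiv\mu^2\left(2\kappa^2\sn^2u+\frac1{\sn^2u_0}-1-\kappa^2\right).
\end{gathered}
\end{equation}
Consequently, $X(t;k)$ and $Y(t+t_0;ke^{Ht_0})$ obey the same equation and the same vacuum condition. They are equal up to a constant phase.

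For $k=0$ the second of Eqs.~(\ref{XY}) is Lam\'e's equation, $\partial_u^2y=(2\kappa^2\sn^2u-1-\kappa^2\cn^2u_1)y$. Its growing solution is Hermite's \cite{WW}, so that $\nu H=\mu Z(u_1)$ and, up to a common factor,
\begin{equation}
\begin{aligned}
y&=e^{\nu Ht}\,\frac{\vartheta_1(u-u_1)}{\vartheta_4(u)}\,,\\
x&=\lambda e^{\nu Ht}\,\frac{\vartheta_1(u+u_0-u_1)}{\vartheta_4(u+u_0)}\,.
\end{aligned}
\end{equation}
To fix the constant $\lambda$, we evaluate the first of Eqs.~(\ref{xy}) at $u=u_1-u_0$, where $x=0$, and the second at $u=u_1$, where $y=0$:
\begin{equation}
\begin{aligned}
\frac{M\vartheta_1(u_0)}{\vartheta_4(u_0-u_1)}&=-\lambda\,\frac{\mu\vartheta_1'(0)}{\vartheta_4(u_1)}\,,\\
\lambda\,\frac{M\vartheta_1(u_0)}{\vartheta_4(u_0+u_1)}&=-\frac{\mu\vartheta_1'(0)}{\vartheta_4(u_1)}\,.
\end{aligned}
\label{lam}
\end{equation}
Now $x(t)=\lambda e^{-\nu Ht_0}y(t+t_0)$, so the equality of the mode functions gives
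\begin{equation}
e^{2\nu Ht_0}|c_\parallel(ke^{Ht_0})|^2=\lambda^2|c_\perp(k)|^2.
\end{equation}
The periodic factor $k^{2\nu}|c|^2$ of the longitudinal spectrum is thus $\lambda^2$ times a translate of the transverse one. Denote the ratio of their averages over a period in $\ln k$ by $1+\bar g_*$. Dividing the two relations in Eq.~(\ref{lam}), we arrive at the exact result
\begin{equation}
1+\bar g_*=\lambda^2=\frac{\vartheta_4(u_0+u_1)}{\vartheta_4(u_0-u_1)}\,.
\label{gexact}
\end{equation}

The regime of Sec.~\ref{prod} corresponds to $q=O(h)$. With $\varphi_j\equiv\pi u_j/K$, the theta series give, up to relative errors $O(h)$,
\begin{equation}
\begin{gathered}
\sin\varphi_0=\frac{2H}\Omega\,,\qquad\nu H=2q\Omega\sin\varphi_1\,,\\
\bar g_*=4q\sin\varphi_0\sin\varphi_1\,.
\end{gathered}
\end{equation}
They also show that $\ln f$ is a pure sinusoid of amplitude $\varepsilon\simeq8q$, up to $O(h^3)$, and that $\Delta\simeq\sigma\cos\varphi_1$. So, after a shift of time, this profile belongs to the class in Eq.~(\ref{f}). Using $\Omega\simeq2M$ and Eq.~(\ref{ns}), we obtain
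\begin{equation}
\bar g_*=\frac{4-n_s}2\,\frac{H^2}{M^2}\left[1+O(h)\right].
\label{gsmall}
\end{equation}
This also shows that the power of $H/M$ in Eq.~(\ref{ratio}) cannot be improved.

\section{Evolution during and after inflation}\label{evol}

\subsection{The energy density}

On superhorizon scales gradients are negligible, and Eq.~(\ref{lock}) gives
\begin{equation}
\rho_A=\frac f{2a^2}\left(\dot{\bm A}^2+M^2\bm A^2\right)=\frac M{a^3}|z_+|^2\,|\bm C(\bm x)|^2.
\label{rho}
\end{equation}
Apart from small oscillations, $\rho_A\propto a^{1-n_s}$ during inflation. The density is therefore nearly constant, although the field is heavy.

The factorised form survives the end of inflation. Indeed, every Cartesian component obeys the same real, linear equation at every point,
\begin{equation}
\ddot{\bm A}+\left(H+\frac{\dot f}f\right)\dot{\bm A}+M^2\bm A=0\,,
\end{equation}
and both $\bm A$ and $\dot{\bm A}$ start out proportional to $\bm C(\bm x)$. Hence $\rho_A\propto|\bm C(\bm x)|^2$ for any subsequent $a(t)$ and $f(t)$, while the field is subdominant. It does not matter how the modulation switches off.

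Once $f$ is constant, the field oscillates freely with $M\gg H$. Its average stresses vanish and $\rho_A\propto a^{-3}$ \cite{D06,iso}. It can then come to dominate the radiation while the expansion remains isotropic.

\subsection{Generating the curvature perturbation}

A pressureless component carries the conserved perturbation $\zeta_A=\frac13\ln(\rho_A/\bar\rho_A)$, evaluated on flat slices \cite{LMS}. If it dominates before decaying, then $\zeta=\zeta_A$ \cite{curv}. Thus, up to a constant,
\begin{equation}
\zeta(\bm x)=\frac13\ln\frac{|\bar{\bm C}+\delta\bm C(\bm x)|^2}{|\bar{\bm C}|^2}\,.
\label{zeta}
\end{equation}
The spectrum matrix of $\delta\bm C$ is
\begin{equation}
{\cal P}_{ij}={\cal P}_\perp\left(\delta_{ij}+g_*\hat k_i\hat k_j\right),\qquad g_*=\frac{{\cal P}_\parallel}{{\cal P}_\perp}-1\,.
\label{Pij}
\end{equation}
At linear order we recover Eq.~(\ref{gdef}), with $\hat{\bm d}$ along $\bar{\bm C}$ and ${\cal P}_\zeta^{\rm iso}=4{\cal P}_\perp/9|\bar{\bm C}|^2$. From Eqs.~(\ref{amp}) and (\ref{rho}), to leading order in $h$,
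\begin{equation}
{\cal P}_\zeta^{\rm iso}=\frac{2{\cal N}}{9\pi^2}\frac{M(2MH)^{3/2}}{\rho_A(t_k)}\approx0.033\,\frac{M^{5/2}H^{3/2}}{\rho_A(t_k)}\,,
\label{Pz}
\end{equation}
where the number is for $\nu=3/2$ and $\Delta=0$.

As for any curvaton, the observed amplitude fixes the size of the zero mode. The remaining five initial data are free. Equations~(\ref{ratio}) and (\ref{Pij}) show that {\em the statistical anisotropy of $\zeta$ is independent of the initial zero mode and is at most of order $(H/M)^2\ln(M/H)$}.

The suppression extends to higher correlators. For $g_*=0$ the Cartesian components of $\delta\bm C$ are independent Gaussian fields with the same isotropic spectrum, so any local function of them has isotropic statistics. By Wick's theorem, every direction-dependent term in the expansion of a correlator of $\zeta$ contains at least one factor of $g_*$.

Let $\bm w\equiv\delta\bm C/|\bar{\bm C}|$, with the first axis along $\bar{\bm C}$. Then
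\begin{equation}
\zeta=\frac23w_1-\frac13w_1^2+\frac13(w_2^2+w_3^2)+\dots
\end{equation}
For $g_*=0$ the third term does not enter the tree-level bispectrum. Comparing with $\zeta=\zeta_g+\frac35f_{\rm NL}\zeta_g^2$, we find
\begin{equation}
f_{\rm NL}=-\frac54+O(g_*)\,,
\end{equation}
which is consistent with the measured $f_{\rm NL}=-0.9\pm5.1$ \cite{Planck}.

\subsection{The role of the common phase}

Equal spectra alone would not have been enough. In the model of Ref.~\cite{DKW} the physical mass grows as $M\propto a^3$. With $\chi\equiv M/3H$, the transverse and longitudinal modes found there behave as $\sin\chi/\chi$ and $\cos\chi/\chi$ respectively, with equal amplitudes. They are a quarter of a cycle out of phase.

The general zero mode of that model is $(\bm C_1\sin\chi+\bm C_2\cos\chi)/\chi$, with $\rho_A\propto\bm C_1^2+\bm C_2^2$. The transverse fluctuations perturb only $\bm C_1$, and the longitudinal ones only $\bm C_2$. Hence
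\begin{equation}
{\cal P}_\zeta\propto\bm C_1^2-(\bm C_1\cdot\hat{\bm k})^2+(\bm C_2\cdot\hat{\bm k})^2.
\end{equation}
This is isotropic only if $\bm C_2=\pm\bm C_1$, which is the vector form of the equipartition requirement \cite{DKW,Namba}. It imposes three conditions on the six initial data, and generic data give anisotropy of order unity however heavy the field becomes. Equation~(\ref{lock}) is what removes these conditions in the resonant model.

\section{Modulation by a rolling inflaton}\label{model}

The modulation must come from a dynamical field, whose fluctuations can spoil isotropy \cite{Namba}. In this section we estimate when they may be ignored.

Suppose that $f$ is a $2\pi$-periodic function of $\phi/\Lambda$, where $\phi$ is the inflaton. Then $\Omega=\dot\phi/\Lambda$. We take a shallow linear potential, with inflation ended by a separate transition. The rate $\Omega$ then drifts by a fraction $\epsilon_H\equiv-\dot H/H^2$ per e-fold. For constant $\phi$ the factor $f$ in Eq.~(\ref{L}) is removed by rescaling $A_\mu$, so vector loops do not induce a periodic potential for $\phi$.

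The interaction between the two fields is controlled by
\begin{equation}
R\equiv\frac{\rho_A}{\dot\phi^2}=\frac3{2\epsilon_H}\frac{\rho_A}\rho\,,
\end{equation}
where $\rho$ is the total density. The resonance draws a power per unit volume of about $3H\rho_A$, to be compared with the Hubble friction $3H\dot\phi^2$. It therefore changes $\Omega$ by a fraction $R$, and $\Delta/H$ by about $R/h$.

Expanding $f$ in $\delta\phi$ gives an inflaton mass-squared of order $\varepsilon\rho_A/\Lambda^2\sim RHM$. It also gives a mixing with the canonically normalised vector, of order $\varepsilon M\sqrt{\rho_A}/\Lambda\sim\sqrt R\,HM$. Exchange of $\delta\phi$ then shifts the vector mass-squared by about $RH^2M^2/(k/a)^2$. Relative to the resonant term, which is of order $HM$, this is of order $R$ at $t_k$ and at most of order $R/h$ at horizon exit. Outside the horizon each region evolves as a separate universe, whose expansion depends on $\bm C$ only through $|\bm C|^2$. So no further anisotropy accumulates there.

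We therefore expect the results of the previous sections, including Eq.~(\ref{gsmall}), to hold when
\begin{equation}
R\ll h^3\qquad{\rm and}\qquad N\epsilon_H\ll h\,,
\label{cond}
\end{equation}
where $N$ is the number of relevant e-folds. The inflaton's own contribution to ${\cal P}_\zeta$ is $H^4/4\pi^2\dot\phi^2$. This is smaller than Eq.~(\ref{Pz}) by a factor of order $Rh^{5/2}$, and so is negligible.

These conditions can be met. As an example, take the profile in Eq.~(\ref{fell}) near the centre of the band, with
\begin{equation}
H=10^8\,{\rm GeV}\,,\qquad M=20H\,,\qquad\epsilon_H=10^{-5}.
\end{equation}
The observed $n_s\approx0.965$ and ${\cal P}_\zeta\approx2.1\times10^{-9}$ \cite{Planck} require $\varepsilon\approx0.15$ and $\rho_A\approx3\times10^{10}H^4$. Equation~(\ref{gsmall}) then gives
\begin{equation}
\bar g_*\approx4\times10^{-3}.
\end{equation}
We also find $R\approx2\times10^{-6}$, compared with $h^3\approx10^{-4}$. The scale $\Lambda\approx3\times10^{14}$~GeV lies far above $M$.

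After some fifty e-folds $\rho_A/\rho\sim10^{-10}$. With prompt reheating, the vector field dominates when the Hubble rate has fallen to $(\rho_A/\rho)^2H\sim10^{-12}$~GeV. It decays after domination and before nucleosynthesis if its decay rate satisfies
\begin{equation}
10^{-23}\,{\rm GeV}\ll\Gamma_A\ll10^{-12}\,{\rm GeV}\,.
\end{equation}
Such a small rate is protected by the symmetry $A_\mu\to-A_\mu$ of Eq.~(\ref{L}), provided that Planck-suppressed operators also respect it approximately. As usual for a curvaton, the baryon number and the dark matter must be produced late enough to inherit $\zeta$.

\section{Conclusions}

We have shown that a single ghost-free vector field can generate the whole curvature perturbation, with a red spectrum and small statistical anisotropy, from generic initial conditions. A weak periodic modulation replaces both the negative mass-squared of Ref.~\cite{D06} and the exponentially varying couplings of Ref.~\cite{DKW}. The equipartition condition of the latter model is not needed, because the resonance brings all components of the field into phase. The spectrum is given by Eqs.~(\ref{ns}) and (\ref{Pz}), and $f_{\rm NL}=-5/4$. The anisotropy obeys Eq.~(\ref{ratio}) for a general profile, and is given by Eq.~(\ref{gexact}) for the solvable one. In that case a measurement of $g_*$ would determine $M/H$.

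The parameters of the Lagrangian must still be chosen suitably. The growth rate has to be close to $3H/2$, which is the counterpart of requiring $m^2\approx-2H^2$ or $f\propto a^{-4}$. In addition, the frequency has to match $2M$ to within a fraction of order $H/M$, a few percent in our example. In the realisation of Sec.~\ref{model} a scalar field serves as the clock, and its effects have only been estimated. According to these estimates, it contributes negligibly to the curvature perturbation.

\end{document}
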